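\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Prescribing the nodal set and the index of a Laplacian eigenfunction on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a configuration of ovals dividing a closed surface of Euler genus $\gamma$ into $\nu$ regions of alternating signs. For every index $k\geq\nu-1$, which is the whole range allowed by Courant's theorem, we construct a metric whose $k$-th positive eigenvalue is simple, equals $1$, and has an eigenfunction with zero set $C$. The curvature and the injectivity radius are controlled by an absolute constant, and the area is $\Theta(k+\gamma)$. This sharpens and extends a theorem of Krauz, who treated the sphere and located the index up to a constant factor.

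On the sphere we determine all possible pairs $(k,\lambda_k\Vol)$ for each configuration. We also determine, on every closed surface, all topological types of zero sets of $k$-th eigenfunctions, including those with crossings.
\end{abstract}

\section{Introduction}
Let $M$ be a closed connected surface. For a smooth Riemannian metric $g$ on $M$, list the eigenvalues of $-\Delta_g$ with multiplicity as $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. We consider the following question: given a system of curves $C\subset M$ and an integer $k$, is $C$ the zero set of a $\lambda_k$-eigenfunction of some metric, and how regular can the geometry of that metric be?

Courant's theorem \cite{Courant} gives a necessary condition: $M\setminus C$ has at most $k+1$ components.

Komendarczyk \cite{Kom} found, on each closed orientable surface, a metric whose first eigenfunction vanishes on a single contractible circle. Lisi \cite{Lisi} realized every dividing system of curves on such a surface as a zero set, without control of the index. Maji, Mukherjee and Saha \cite{MMSa} built metrics in any genus for which Courant's bound is attained up to a given index, without prescribing the zero sets.

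In dimension at least $3$, Enciso and Peralta-Salas \cite{EP} realized any connected separating hypersurface as the zero set of a first eigenfunction. A conformal version was obtained in \cite{EPS}.

The closest earlier result is due to Krauz \cite{Krauz}. He showed that any configuration of $n$ ovals in $\sph^2$ is the zero set of an eigenfunction, for a suitable metric, whose eigenvalue $\lambda$ satisfies
\[
\lambda_n\leq\lambda\leq\lambda_{\alpha_1n},\qquad
\alpha_2n\leq\lambda\Vol_g(\sph^2)\leq\alpha_3n,\qquad
|\kappa_g|<\alpha_4\lambda .
\]
Here $\kappa_g$ is the Gaussian curvature and the $\alpha_i$ are unspecified absolute constants.

The area is subject to universal bounds. Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}, extending Hersch's inequality for $k=1$, proved that
\begin{equation}\label{eq:knpp}
\lambda_k\Vol_g(\sph^2)\leq8\pi k\qquad(k\geq1),
\end{equation}
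with equality only when $k=1$ and $g$ is round. On an orientable surface, Hassannezhad \cite{Has} bounded $\lambda_k\Vol_g(M)$ by an absolute constant times the sum of $k$ and the genus.

\section{Results}
A \emph{configuration of ovals} is a nonempty finite union $C$ of disjoint smooth simple closed curves. Its \emph{regions} are the components of $M\setminus C$. We call $C$ \emph{dividing} if the regions can be given signs so that the two sides of every arc of $C$ have opposite signs. Zero sets of eigenfunctions are dividing, and so is every configuration in $\sph^2$.

\begin{definition}
A smooth metric \emph{realizes $C$ at index $k$} if $\lambda_{k-1}<\lambda_k=1<\lambda_{k+1}$ and $C$ is the zero set of the $\lambda_k$-eigenfunction.
\end{definition}

On the sphere we obtain the following.

\begin{theorem}\label{thm:sphere}
Let $C$ be a configuration of $n$ ovals in $\sph^2$, let $k\geq n$, and let $0<A<8\pi$. Then some metric $g$ realizes $C$ at index $k$ and has $\Vol_g(\sph^2)=Ak$. Moreover $|\kappa_g|$ and $1/\inj(g)$ are bounded in terms of $A$ alone.
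\end{theorem}

So in Krauz's theorem one can take $\alpha_1=1$, and $\alpha_2=\alpha_3$ can be any number in $(0,8\pi)$. Both ranges in theorem \ref{thm:sphere} are complete. By Courant's theorem and \eqref{eq:knpp}, the only other possibility for a $\lambda_k$-eigenfunction with zero set $C$ is $n=k=1$, $A=8\pi$, which occurs on the round sphere.

Our main result covers all closed surfaces, orientable or not, with a constant that does not depend on the surface.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha$ with the following property. Let $M$ be a closed connected surface of Euler genus $\gamma=2-\chi(M)$, let $C\subset M$ be a dividing configuration of ovals with $\nu$ regions, and let $k\geq\nu-1$. Then some metric $g$ realizes $C$ at index $k$ and satisfies
\[
|\kappa_g|\leq\alpha,\qquad \inj(g)\geq\frac1\alpha,\qquad
\frac{k+\gamma}{\alpha}\leq\Vol_g(M)\leq\alpha(k+\gamma).
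\]
\end{theorem}

The hypotheses on $C$ and $k$ are necessary. For orientable $M$, the area has the largest order permitted by \cite{Has}.

Finally we allow crossings. A nonempty compact set $C\subset M$ is a \emph{dividing graph} if near each of its points the pair $(M,C)$ is homeomorphic to $(\CC,\{\im z^m=0\})$ for some $m\geq1$, and its regions can be given signs as above.

\begin{theorem}\label{thm:graphs}
Let $M$ be a closed connected surface and $k\geq1$. A set $C\subset M$ is, up to a homeomorphism of $M$, the zero set of a $\lambda_k$-eigenfunction of a smooth metric if and only if it is a dividing graph with at most $k+1$ regions. The eigenvalue can always be taken simple.
\end{theorem}

No uniform geometric bounds are claimed in theorem \ref{thm:graphs}.

Several ideas in the proofs come from earlier work. Choosing a conformal structure and a function $f$ first, and then defining the area form by $-\Delta f/f$, is the approach of \cite{Lisi}. Blocks and Neumann bracketing are used in \cite{Krauz}, and approaching $8\pi k$ by gluing $k$ spheres is standard \cite{CE}. Our eigenvalue count in theorem \ref{thm:main} is a variational form of the Dirichlet-to-Neumann formula for nodal deficiency \cite{CJM,BCHS}. Independence of the genus relies on the theorem of Marcus, Spielman and Srivastava \cite{MSS} which solved the Kadison--Singer problem.

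\section{Notation}
We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$, and $a\asymp b$ if also $b\lesssim a$. Set
\[
Q(u,u')=\int\bigl(\langle\nabla u,\nabla u'\rangle-uu'\bigr)\,d\mu_g,\qquad Q(u)=Q(u,u),
\]
and write $Q_\Omega$ for the same integral over a subset $\Omega$. The gradient term is conformally invariant. Let $N_<$ and $N_\leq$ be the numbers of eigenvalues which are $<1$ and $\leq1$, including $\lambda_0$. If $-\Delta_gf=f$ and $f\not\equiv0$, then $g$ realizes $f^{-1}(0)$ at index $k$ as soon as
\begin{equation}\label{eq:count}
N_<\geq k\qquad\text{and}\qquad N_\leq\leq k+1 .
\end{equation}
Since metrics can be pulled back, we may replace $(M,C)$ by any diffeomorphic pair.

For a finite graph $B$, possibly with loops and multiple edges, and a function $u$ on its vertices, $\cE_B(u)$ is the sum of $(u_i-u_{i'})^2$ over the edges $ii'$. We put $\|u\|^2=\sum_iu_i^2$. If all degrees are at most $D$, then $\cE_B(u)\leq2D\|u\|^2$.

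\section{Common lemma}
All our surfaces are made from flat cylinders with a periodic coordinate $x$ and a height $y\in\RR$. A \emph{slit} is a set $\{x_0\}\times J$, where $J$ is a closed segment or ray. To \emph{cross-glue} two slits with the same $J$, cut along both and identify the two banks of one with the two banks of the other, preserving $y$. There are two ways to match the banks. In either case, each endpoint $y_0$ of $J$ gives a cone point, near which there is a conformal coordinate $z$ with
\begin{equation}\label{eq:cone}
dx^2+dy^2=|d(z^m)|^2,\qquad y=y_0+\im z^m
\end{equation}
and $m=2$. We use $z$ to define the smooth structure there.

Suppose that $\phi(y)/y$ and $w=-\phi''/\phi$ are smooth and positive. Then $f=\phi(y)$ satisfies $-\Delta_gf=f$ for $g=w(y)(dx^2+dy^2)$. Near a cone point $g=V_0|dz|^2$, where $V_0$ is smooth and vanishes only at $z=0$. The next lemma removes this degeneracy without moving the zero set.

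\begin{lemma}\label{lem:smooth}
Consider a cone point \eqref{eq:cone} with $m\geq2$ and a small disc around it, disjoint from $\{y=0\}$ if $y_0\neq0$. Let $\xi\geq0$ be a smooth function of $|z|$, compactly supported in the disc and equal to $|z|^2$ near $0$. For all small $\eta>0$, the function $f_\eta=e^{-\eta\xi}f$ satisfies $-\Delta_{g_\eta}f_\eta=f_\eta$ for a smooth metric $g_\eta=V_\eta|dz|^2$ with $V_\eta>0$. The difference $V_\eta-V_0$ is supported in the disc and is uniformly $O(\eta)$. The normal derivative of $f_\eta$ vanishes along any slit ending at the cone point.
\end{lemma}

The proof is a computation, given in appendix \ref{app}. We call this modification \emph{smoothing}.

\section{Blocks}
View $\sph^2$ as $(\RR/2\pi\ZZ)\times\RR$ with two poles added. For $a>0$ put $S_\pm=\sech^2(y\pm a)$. Each of $S_\pm(dx^2+dy^2)$ is a round metric of curvature $1$. Define
\begin{equation}\label{eq:profile}
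\phi_a=\frac12\log\frac{S_-}{S_+},\qquad
w_a=-\frac{\phi_a''}{\phi_a}=\frac{2(S_--S_+)}{\log(S_-/S_+)}=2\int_0^1S_-^tS_+^{1-t}\,dt .
\end{equation}
The last formula shows that $g_a=w_a(dx^2+dy^2)$ is a smooth metric on $\sph^2$. The function $\phi_a$ is an eigenfunction with eigenvalue $1$, and its zero set is the equator $\{y=0\}$.

\begin{lemma}\label{lem:spheres}
The metric $g_a$ has $\lambda_1=1<\lambda_2$. Its area decreases continuously and strictly from $8\pi$ to $0$ as $a$ runs over $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $u$ be smooth with zero mean on the equator. Write $u=u_0+u_1$, where $u_0$ is the average of $u$ in $x$, so that $Q(u)=Q(u_0)+Q(u_1)$. The function $u_1$ has zero mean for both round metrics, whose first positive eigenvalue is $2$. Hence
\[
\int|\nabla u_1|^2\geq\int(S_-+S_+)u_1^2\,dx\,dy .
\]
By \eqref{eq:profile} and the inequality of arithmetic and geometric means, $w_a<S_-+S_+$ for $y\neq0$. So $Q(u_1)>0$ unless $u_1=0$.

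The function $u_0$ vanishes on the equator, and $\phi_a$ is a first Dirichlet eigenfunction of each hemisphere. So $Q(u_0)\geq0$, and since $u_0$ is smooth, equality forces $u_0\in\RR\phi_a$. We imposed one linear condition on $u$, so $N_\leq\leq2$.

For $0<t<1$, the integral $\int S_-^tS_+^{1-t}dy$ is the value at $2a$ of the convolution $\sech^{2t}*\sech^{2-2t}$. Both factors are even and strictly decreasing on $[0,\infty)$, so this value decreases strictly from $2$ to $0$. Integrating in $t$ and $x$ gives the claim about the area.
\end{proof}

Fix $a_0$ such that $g_{a_0}$ has area $A$. For small $\delta>0$ consider the six slits
\[
\{x_0\}\times[y_0-\delta,y_0+\delta],\qquad x_0\in\{0,\pi\},\quad y_0\in\{-1,0,1\}.
\]
A \emph{block} is the sphere cut along some of them. It is a compact surface with smooth boundary, since near the tip of a slit the coordinate $z$ ranges over a half-disc. We equip it with the metric $g$ and the function $f$ obtained from $g_a$ and $\phi_a$ by smoothing at the tips, always with the same $\xi$ and $\eta$. By lemma \ref{lem:smooth}, $f$ is a Neumann eigenfunction of the block.

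\begin{lemma}\label{lem:blocks}
There are $\delta>0$ and $a_-<a_0<a_+$ such that, for $a\in[a_-,a_+]$ and all sufficiently small $\eta>0$, every block has the following properties:
\begin{enumerate}
\item If $u$ has zero mean then $Q(u)\geq0$, with equality only for $u\in\RR f$.
\item Some function vanishing near the boundary has $Q<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
First take $a=a_0$ and $\eta=0$. We claim that for small $\delta$ at most two Neumann eigenvalues are $\leq1$. Otherwise, take three orthonormal eigenfunctions with such eigenvalues along a sequence $\delta\to0$. They are bounded in $H^1$ of a fixed block, so a subsequence converges in $L^2$. The limits are orthonormal and belong to $H^1$ of the sphere with at most six points removed, which is $H^1(\sph^2)$. By lower semicontinuity, $Q\leq0$ on their span. This contradicts lemma \ref{lem:spheres}.

Points have zero capacity, so cutting off the constant $1$ near the six centres gives property 2 for small $\delta$.

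Now fix $\delta$, and measure $H^1$ norms in a smooth conformal metric on the block. The norm $(\int|\nabla u|^2+\int u^2d\mu_g)^{1/2}$ is equivalent to the $H^1$ norm. So the claim gives $Q(u)\geq c\|u\|_{H^1}^2$ on a subspace of codimension $2$, for some $c>0$. The area density converges uniformly as $(a,\eta)\to(a_0,0)$. Hence property 2 and the positivity of $Q$ on this subspace both persist. The only Neumann eigenfunctions with eigenvalue $\leq1$ are then the constants and the multiples of $f$, which gives property 1.
\end{proof}

\section{Construction using blocks}
\begin{proof}[Proof of theorem \ref{thm:sphere}]
Take one sphere for each oval of $C$. Assign its upper hemisphere to the positive region adjacent to the oval, and its lower hemisphere to the negative one. For each region, arrange its hemispheres in a row, and cross-glue the slit centred at $(\pi,\pm1)$ of each to the slit centred at $(0,\pm1)$ of the next. For a region with $d$ boundary ovals this gives a connected sum of $d$ discs, that is, a sphere with $d$ holes. These surfaces are joined along the equators according to the adjacency tree of the regions of $C$. So the resulting surface, with the curves $\{y=0\}$, is diffeomorphic to $(\sph^2,C)$.

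Attach a row of $k-n$ further spheres to one of the first $n$, using the slits with $y_0=0$. Each step replaces a small disc crossed by one arc of $\{y=0\}$ with another such disc, so the diffeomorphism type of the pair is unchanged. After smoothing we have a smooth metric made of $k$ blocks, and an eigenfunction $f$ with eigenvalue $1$ and zero set $\{y=0\}$.

Property 2 of lemma \ref{lem:blocks} gives $N_<\geq k$. Suppose that a combination $u$ of eigenfunctions with eigenvalues $\leq1$ has zero mean on every block. By property 1, $u$ is a multiple of $f$ on each block, and continuity across the slits makes the multiples equal. Thus $N_\leq\leq k+1$, and \eqref{eq:count} holds.

The total area is continuous in $a$ and equals $k(\Vol_{g_a}(\sph^2)+O(\eta))$. Fix $\eta$, depending only on $A$, so that it exceeds $Ak$ at $a_-$ and is less than $Ak$ at $a_+$. Some $a\in[a_-,a_+]$ then gives area $Ak$. The blocks range over a compact family depending only on $A$, which bounds the curvature and the injectivity radius.
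\end{proof}

\section{Arbitrary surfaces -- preparations}
\subsection{Idea}
In higher genus we cannot spend one small eigenvalue on each oval or handle. For example, when $k=1$ the surface must have area $\asymp1+\gamma$ and no positive eigenvalue below $1$, so it has to be an expander.

We cut the ovals into unit arcs and build each region from collars of its boundary ovals by attaching bands between these arcs. Topology fixes the number of bands, but we are free to place them. We will place them so that a uniform Poincar\'e inequality holds for functions with zero mean on the boundary of every region. These are only $\nu-1$ independent conditions, which is exactly the number we can afford. This section solves the discrete form of the problem.

\subsection{Forests}
We use two known results. The first is the existence of expanders of all sizes (see \cite{HLW}). There is an absolute integer $D$ such that every finite nonempty set $X$ carries a simple graph $H$ with degrees at most $D$ and
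\begin{equation}\label{eq:expander}
\sum_{i\in X}u_i^2\leq D\,\cE_H(u)+\mathcal M_X(u),\qquad\text{where }\mathcal M_X(u)=\frac1{|X|}\Bigl(\sum_{i\in X}u_i\Bigr)^2 .
\end{equation}

The second is \cite[Theorem 1.4]{MSS}. Let $v_1,\dots,v_m$ be independent, finitely supported random vectors in $\CC^d$ with $\sum\mathbb E\,v_iv_i^*=\mathrm{Id}$ and $\mathbb E|v_i|^2\leq t$. Then $\|\sum v_iv_i^*\|\leq(1+\sqrt t)^2$ with positive probability. If we only know that $S=\sum\mathbb E\,v_iv_i^*\leq\mathrm{Id}$, we can make up the difference $\mathrm{Id}-S$ with short deterministic vectors. For $t\leq1$ this gives an outcome with
\begin{equation}\label{eq:mss}
\sum v_iv_i^*\leq S+3\sqrt t\,\mathrm{Id}.
\end{equation}

\begin{lemma}\label{lem:forests}
Let $\mathcal P_+,\mathcal P_-$ be two partitions of a finite set $E$. One can choose a forest $T_X$ with degrees $\lesssim1$ on each part $X$ of each partition, so that for all $u:E\to\RR$,
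\begin{equation}\label{eq:forests}
\|u\|^2\lesssim\sum_{X\in\mathcal P_+\sqcup\mathcal P_-}\bigl(\cE_{T_X}(u)+\mathcal M_X(u)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix an absolute integer $N$ such that $t=D/N$ satisfies $6D^3\sqrt t\leq\frac12$. If $X\in\mathcal P_+$ has fewer than $N$ elements, let $T_X$ be a path through $X$. Otherwise split $X$ into clusters of sizes between $N$ and $2N$, and let $T_X$ consist of a path through each cluster. Let $W$ be the space of functions which are constant on each cluster and zero outside the clusters, and let $\Pi$ be the orthogonal projection onto $W$. All the paths have bounded length, so
\begin{equation}\label{eq:proj}
\|u-\Pi u\|^2\lesssim\sum_{X\in\mathcal P_+}\bigl(\cE_{T_X}(u)+\mathcal M_X(u)\bigr).
\end{equation}

Let $H$ be the union of expanders \eqref{eq:expander} on the parts of $\mathcal P_-$. Order $E$ linearly. For $e\in E$, make a list $(e(r))_{r\in\ZZ/D\ZZ}$ containing each earlier neighbour of $e$ once, with the remaining entries equal to $e$. Put $a_{e,r}=\Pi(\mathbf 1_e-\mathbf 1_{e(r)})$. Then $|a_{e,r}|^2\leq2/N$, and
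\[
\sum_{e,r}\langle a_{e,r},w\rangle^2=\cE_H(w)\leq2D\|w\|^2\qquad(w\in W).
\]
As in \cite[Corollary 1.5]{MSS}, we pass to a direct sum. Take independent uniform shifts $s_e\in\ZZ/D\ZZ$ and signs $\sigma_{e,r}$, and set
\[
v_e=2^{-1/2}\bigl(\sigma_{e,r}\,a_{e,r+s_e}\bigr)_{r\in\ZZ/D\ZZ}\in W^D .
\]
We have $|v_e|^2\leq t$. The operator $\sum\mathbb E\,v_ev_e^*$ is block diagonal, and each block is the form $\cE_H/(2D)\leq\mathrm{Id}$ on $W$. Choose an outcome satisfying \eqref{eq:mss}.

Let $F_r$ consist of the edges from $e$ to $e(r+s_e)$, with loops omitted. It is a forest, since each vertex has at most one edge to an earlier vertex. The $D$ forests partition the edges of $H$. The $r$-th diagonal block of \eqref{eq:mss} reads
\[
\cE_{F_r}(w)\leq\cE_H(w)/D+6\sqrt t\,\|w\|^2\qquad(w\in W).
\]
Summing over $r\neq0$ gives $\cE_H(w)\leq D\cE_{F_0}(w)+6D^2\sqrt t\,\|w\|^2$. By \eqref{eq:expander} and the choice of $N$,
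\[
\|w\|^2\leq2D^2\cE_{F_0}(w)+2\sum_{X\in\mathcal P_-}\mathcal M_X(w)\qquad(w\in W).
\]
For $X\in\mathcal P_-$ let $T_X$ be the restriction of $F_0$ to $X$. The right side above is a nonnegative quadratic form of bounded norm on $\RR^E$. Taking $w=\Pi u$ and using \eqref{eq:proj} therefore proves \eqref{eq:forests}.
\end{proof}

\subsection{Placing the bands}
Let $(M,C)$ be as in theorem \ref{thm:main}, with $n$ ovals. The closure of a region $v$ is a sphere with $d_v$ holes, $h_v$ handles and $c_v\in\{0,1,2\}$ crosscaps. Adding Euler characteristics gives $2n+\sum_v(2h_v+c_v)=2(\nu-1)+\gamma$. Since $\sum c_v\leq2\nu\leq4n$,
\begin{equation}\label{eq:euler}
n+\sum_vh_v\asymp\nu-1+\gamma .
\end{equation}
We will divide each oval $e$ into $\ell_e\geq1$ arcs, called \emph{cells}. Let $I$ be the set of all cells, $I_v$ the set of cells on the boundary of $v$, and $L_v=|I_v|$.

\begin{lemma}\label{lem:plan}
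One can choose the numbers $\ell_e$, and a graph $B_v$ on each $I_v$, so that:
\begin{enumerate}
\item $|I|\asymp\nu-1+\gamma$, and all degrees in $B_v$ are $\lesssim1$.
\item $B_v$ has $d_v-1+h_v$ edges, and $d_v-1$ of them join the boundary ovals of $v$ into a tree.
\item If $u:I\to\RR$ has zero sum on every $I_v$, then $\|u\|^2\lesssim\cE(u):=\sum_v\cE_{B_v}(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m_v=\lfloor h_v/(D+2)\rfloor$. Each region with $m_v\geq d_v$ selects one of its boundary ovals. Selected ovals are called \emph{heavy}, and the others \emph{light}. For a light oval let $\ell_e=1$. For a heavy oval, choose as its \emph{owner} a region $v$ which selected it and has the largest $m_v$, and let $\ell_e=m_v$.

In all cases $m_v\leq L_v$, so $h_v\lesssim L_v$. Since $\sum L_v=2|I|$ and $n\leq|I|\leq n+\sum h_v$, the estimate of $|I|$ follows from \eqref{eq:euler}.

Let $X_v\subset I_v$ be the set of light cells and $Y_v=I_v\setminus X_v$. The nonempty sets $X_v$ form two partitions of the light cells, one for each sign of $v$. Let $T_{X_v}$ be the forests given by lemma \ref{lem:forests}. We build $B_v$ in three steps.
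\begin{enumerate}
\item[(a)] If $|Y_v|\leq|X_v|$, take the edges of $T_{X_v}$. Otherwise join the cells of $X_v$ to distinct cells of $Y_v$. In both cases we get a forest on the boundary ovals of $v$. Complete it to a tree by joining its components in a row.
\item[(b)] If $v$ owns an oval $e$, add an expander \eqref{eq:expander} on the cells of $e$. For each other boundary oval $e'$, also add $b_{e'}=\lceil\ell_e\ell_{e'}/L_v\rceil\leq\ell_{e'}$ edges from distinct cells of $e'$ to cells of $e$. Since $\sum b_{e'}\leq\ell_e+d_v\leq2\ell_e$, this can be done using each cell of $e$ at most twice. This step adds at most $(D+2)\ell_e\leq h_v$ edges.
\item[(c)] Add loops, spread evenly over $I_v$, until there are $d_v-1+h_v$ edges.
\end{enumerate}
Properties 1 and 2 now hold.

For property 3, let $\bar u$ be obtained by averaging $u$ over each oval. It still has zero sum on every $I_v$. The expanders in (b) give $\|u-\bar u\|^2\leq D\cE(u)$, and hence $\cE(\bar u)\lesssim\cE(u)$. So we may assume that $u$ has a constant value $u_e$ on each oval $e$.

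If $v$ owns $e$, the zero sum on $I_v$ gives $u_e=\sum_{e'}(\ell_{e'}/L_v)(u_e-u_{e'})$, where $e'$ runs over the boundary ovals of $v$. By Jensen's inequality,
\[
\ell_eu_e^2\leq\sum_{e'\neq e}b_{e'}(u_e-u_{e'})^2\leq\cE_{B_v}(u).
\]
Thus the heavy cells contribute at most $\cE(u)$ to $\|u\|^2$. By lemma \ref{lem:forests}, it remains to show that for nonempty $X_v$,
\begin{equation}\label{eq:light}
\cE_{T_{X_v}}(u)+\mathcal M_{X_v}(u)\lesssim\cE_{B_v}(u)+\sum_{i\in Y_v}u_i^2 .
\end{equation}
If $|Y_v|\leq|X_v|$, then $T_{X_v}\subset B_v$ and $\sum_{X_v}u=-\sum_{Y_v}u$, so \eqref{eq:light} follows from the Cauchy--Schwarz inequality. Otherwise, the left side of \eqref{eq:light} is $\lesssim\sum_{X_v}u_i^2$, and the edges from (a) bound this sum by twice the right side.
\end{proof}

\section{Construction of the metric -- proof of theorem \ref{thm:main}}\label{sec:main}
We use three small parameters: $\delta\leq\frac1{16}$, $\epsilon\leq\frac1{10}$, and $\eta$, which is chosen last. All three will be absolute constants. Until section \ref{sec:geometry}, the constants in $\lesssim$ do not depend on them.

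\subsection{The surface}\label{sec:surface}
Apply lemma \ref{lem:plan}. For each oval $e$ take the cylinder $(\RR/\ell_e\ZZ)\times\RR$, and identify $e$ with the circle $y=0$ so that the cells are the intervals between consecutive integers. Assign the half $y>0$ to the positive region adjacent to $e$, and the half $y<0$ to the negative one.

We describe the construction for a positive region $v$; the negative case is its mirror image. Cross-gluing two rays $\{x_1\}\times[1,\infty)$ and $\{x_2\}\times[1,\infty)$ creates a simple saddle of $y$. Topologically, it attaches to the collars $\{0\leq y\leq\frac12\}$ a band with feet at $x_1$ and $x_2$, twisted or not as we wish. Orient the collars, compatibly with an orientation of $v$ if $v$ is orientable. Attach the following bands.
\begin{itemize}
\item For each edge of $B_v$, an orientation-preserving band with feet in its two end cells.
\item For each of the $h_v$ edges outside the tree, a second orientation-preserving band, whose feet lie immediately to the left and right of one foot of the first.
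\item For each of the $c_v$ crosscaps, a twisted band with adjacent feet.
\end{itemize}
The number of feet in a cell is bounded. So we can put them at distinct points of $\frac1K\ZZ\setminus\ZZ$, for an absolute integer $K$.

The bands of the tree produce a planar surface with a single upper boundary circle. Each remaining pair of bands has alternating feet on this circle, so it adds a handle and leaves a single upper circle. Each twisted band adds a crosscap and also leaves a single upper circle. Therefore the part $y>1$ is one flat half-cylinder of circumference $L_v$. We close it by adding a pole.

By the classification of surfaces, the result is diffeomorphic to $\overline v$ by a map extending the identification of the boundaries. Doing this for all regions gives a closed surface $\Sigma_0$ with $(\Sigma_0,\{y=0\})$ diffeomorphic to $(M,C)$.

Put $j=k-(\nu-1)$. Let $\Sigma_1,\dots,\Sigma_j$ be copies of $(\RR/\ZZ)\times\RR$ with two poles added. Each has one cell and two regions. Mark one cell $[0,1]$ in each of $\Sigma_0,\dots,\Sigma_j$. For $1\leq i\leq j$, cross-glue the slit $\{\frac12\}\times[-\delta,\delta]$ of the marked cell of $\Sigma_{i-1}$ to the slit $\{0\}\times[-\delta,\delta]$ of $\Sigma_i$. We call these slits \emph{necks}. As in the proof of theorem \ref{thm:sphere}, the resulting pair $(\Sigma,\{y=0\})$ is still diffeomorphic to $(M,C)$.

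By \emph{chambers} we mean the $\nu+2j$ regions of the surfaces $\Sigma_i$, cut along the necks. For a chamber $\Omega$, let $\partial_0\Omega$ be the part of its boundary where $y=0$, and let $L=L(\Omega)$ be its flat length.

\subsection{The function and the metric}
Let $\psi(s)=s(1+s^2)^{-\epsilon}$. Direct computation gives
\[
p(s):=\frac{s\psi'}{\psi}=1-\frac{2\epsilon s^2}{1+s^2},\qquad
q(s):=-\frac{\psi''}{\psi}=2\epsilon\,\frac{3+(1-2\epsilon)s^2}{(1+s^2)^2}.
\]
Thus $\frac12\leq p\leq1$ and $\epsilon\leq(1+s^2)q\leq6\epsilon$.

Fix a smooth concave function $\tau$ with $\tau(t)=t$ for $t\leq0$ and $\tau'(t)=e^{-4\pi t}$ for $t\geq1$. Put $R=1/\epsilon$. On a chamber, define
\[
t=\frac{|y|}L-R,\qquad s=L\bigl(R+\tau(t)\bigr),\qquad f=\operatorname{sign}(y)\,\psi(s),
\]
and let $g=w(dx^2+dy^2)$, where
\[
w=-\frac{f_{yy}}f=q(s)\,\tau'(t)^2+\frac{p(s)\,|\tau''(t)|}{Ls}>0 .
\]
For $|y|\leq RL$ this means $f=\psi(y)$ and $w=q(y)$. So the definitions on different chambers fit together smoothly.

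The \emph{cap} of the chamber is the set $|y|\geq RL$ together with the pole. In the coordinate $z=\exp(-2\pi t+2\pi ix/L)$ it is the unit disc, and $g=V|dz|^2$ with
\begin{equation}\label{eq:cap}
V=\frac{e^{4\pi t}}{4\pi^2}\Bigl(L^2q(s)\,\tau'(t)^2+\frac Ls\,p(s)\,|\tau''(t)|\Bigr).
\end{equation}
For $t\geq1$ we have $\tau=\mathrm{const}-|z|^2/(4\pi)$, $e^{4\pi t}\tau'^2=|z|^2$ and $e^{4\pi t}|\tau''|=4\pi$. Hence $f$ and $V$ are smooth at the pole, and $V>0$ there. Since $s\geq RL$ on the cap,
\begin{equation}\label{eq:small}
V\lesssim\epsilon\ \text{ on the caps},\qquad w\leq\frac{6\epsilon}{1+y^2}\ \text{ outside them}.
\end{equation}

Finally, smooth all cone points by lemma \ref{lem:smooth}, using the same $\xi$ in discs of flat radius $\frac14\min(\delta,1/K)$. We keep the names $f$ and $g$. Now $g$ is a smooth metric on $\Sigma$, $-\Delta_gf=f$, and $f^{-1}(0)=\{y=0\}$. On the zero set $\partial_yf=1$, and along the necks the normal derivative of $f$ vanishes. So Green's formula on a chamber of sign $\pm$ gives
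\begin{equation}\label{eq:green}
Q_\Omega(f,u)=\mp\int_{\partial_0\Omega}u\,dx .
\end{equation}

\subsection{Counting eigenvalues}
\begin{lemma}\label{lem:upper}
If $\epsilon$ and then $\eta$ are small enough, $N_\leq\leq k+1$.
\end{lemma}
\begin{proof}
Consider the conditions
\begin{equation}\label{eq:flux}
\int_{\partial_0\Omega}u\,dx=0\qquad\text{for every chamber }\Omega .
\end{equation}
On each $\Sigma_i$, these integrals have the same sum over the positive chambers as over the negative ones. So \eqref{eq:flux} has codimension at most $\nu-1+j=k$. It suffices to show that a smooth $u$ satisfying \eqref{eq:flux} and $Q(u)\leq0$ is a multiple of $f$.

On each chamber put $U=u-c_\Omega f$, with $c_\Omega$ chosen so that $U$ has zero mean on the cap for Lebesgue measure in $z$. Then $U=u$ on $\{y=0\}$, and $U$ can jump only across the necks. Let $\cD$ be the sum of the Dirichlet integrals of $U$ over the chambers. By \eqref{eq:green} and \eqref{eq:flux},
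\begin{equation}\label{eq:QU}
Q(u)=\sum_\Omega Q_\Omega(U)=\cD-\int U^2d\mu_g .
\end{equation}

Let $P$ be the rectangle $(0,1)\times(-2,2)$ with the segments $\{r/K\}\times\{|y|\geq1\}$, $0<r<K$, and $\{\frac12\}\times[-\frac12,\frac12]$ removed. This fixed domain is a connected finite union of open rectangles. So the Poincar\'e and Sobolev inequalities hold on it, as do the trace inequalities on the segment $y=0$ and on the banks of its slits. Each cell $i$ carries its own flat copy $P_i$ of $P$. These copies are disjoint and cover $\{|y|<2\}$ up to a null set.

Let $u_i$ be the mean of $u$ on the cell $i$. In the flat metric,
\[
\|U-u_i\|_{H^1(P_i)}^2\lesssim\int_{P_i}|\nabla U|^2 .
\]
If $ii'$ is an edge of some $B_v$, then $P_i$ and $P_{i'}$ are glued along a bank of length $1$, on which the traces of $U$ agree. Hence
\begin{equation}\label{eq:edge}
(u_i-u_{i'})^2\lesssim\int_{P_i\cup P_{i'}}|\nabla U|^2 .
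\end{equation}
By \eqref{eq:flux}, part 3 of lemma \ref{lem:plan} applies to the cells of $\Sigma_0$, and $u_i=0$ for all other cells. The degrees are bounded, so $\sum_iu_i^2\lesssim\cD$. Consequently
\begin{equation}\label{eq:core}
\sum_i\|U\|_{H^1(P_i)}^2+\int_{\{y=0\}}U^2dx\lesssim\cD .
\end{equation}

On almost every vertical half-line, Hardy's inequality applied to $U(x,y)-U(x,0)$ gives
\[
\int_0^{RL}\frac{U^2}{1+y^2}\,dy\leq\pi\,U(x,0)^2+8\int_0^{RL}U_y^2\,dy ,
\]
and likewise for $y<0$. Integrate this in $x$ and use \eqref{eq:core}. On the caps use the Poincar\'e inequality of the unit disc. By \eqref{eq:small}, the integral of $U^2$ for the metric before smoothing is then $\lesssim\epsilon\cD$.

Smoothing changes the area form by $O(\eta)\rho^{-1}dx\,dy$ near each cone point, where $\rho$ is the flat distance to that point. Each $P_i$ meets boundedly many smoothing discs. Since $\rho^{-1}$ is locally in $L^{3/2}$ and $H^1(P)\subset L^6(P)$, H\"older's inequality and \eqref{eq:core} bound the resulting change by $O(\eta)\cD$. The constant here depends only on $\delta$ and $\epsilon$.

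For small $\epsilon$ and $\eta$, \eqref{eq:QU} therefore gives $Q(u)\geq\cD/2$. So $\cD=0$, and $U=0$ by the normalization on the caps. Thus $u=c_\Omega f$ on each chamber. Continuity of $\partial_yu$ across the cells and of $u$ across the necks makes all the $c_\Omega$ equal.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\delta$ is below an absolute constant, then $N_<\geq k$.
\end{lemma}
\begin{proof}
Let $Z$ be the span of the restrictions of $f$ to its $\nu$ nodal domains, extended by zero. The form $Q$ vanishes on $Z$, and the only smooth functions in $Z$ are the multiples of $f$. We will enlarge $Z$ by $j$ negative directions.

For $1\leq i\leq j$, define a Lipschitz function $\theta_i$ on $\Sigma$ as follows. It is $0$ on $\Sigma_l$ for $l<i$, and $1$ on $\Sigma_l$ for $l>i$. On $\Sigma_i$ it is $\min(1,\rho_i/\delta)$, where $\rho_i$ is the flat distance to $\{0\}\times[-\delta,\delta]$. Put $f_+=\max(f,0)$ and $F_i=\theta_if_+$.

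Testing the equation for $f$ against $\theta^2f_+$ gives $Q(\theta f_+)=\int f_+^2|\nabla\theta|^2$ for Lipschitz $\theta$. The gradients $\nabla\theta_i$ have disjoint supports of flat area at most $8\delta^2$, on which $|f|\leq2\delta$. So for $a\in\RR^j$,
\[
Q\Bigl(\sum a_iF_i\Bigr)\leq32\delta^2|a|^2 .
\]

Fix a smooth $\beta$ supported in $(\frac18,\frac38)\times(-\frac12,\frac12)$ with $\int\beta(x,0)\,dx=1$, and put $b=4\int|\nabla\beta|^2$. Let $\beta_l$ be the copy of $\beta$ at the marked cell of $\Sigma_l$. By \eqref{eq:green}, $Q(F_i,\beta_l)$ equals $-1$ for $l\geq i$ and $0$ for $l<i$. Also $Q(\sum a_i(\beta_i-\beta_{i-1}))\leq b|a|^2$. Hence the functions $G_i=F_i+(\beta_i-\beta_{i-1})/b$ satisfy
\[
Q\Bigl(\sum a_iG_i\Bigr)\leq\Bigl(32\delta^2-\frac2b+\frac1b\Bigr)|a|^2 .
\]
Take $32\delta^2<1/b$. Then $Q$ is negative definite on the $j$-dimensional span $Y$ of the $G_i$.

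All the $\beta_l$ sit on the same oval of $\Sigma$, and $F_i$ vanishes on the ovals. So $G_i$ has zero integral on each oval, and \eqref{eq:green} shows that $Y$ and $Z$ are $Q$-orthogonal. Thus $Q\leq0$ on the $(k+1)$-dimensional space $Y\oplus Z$, with equality only on $Z$.

If $N_<\leq k-1$, some two-dimensional subspace of $Y\oplus Z$ is $L^2$-orthogonal to all eigenfunctions with eigenvalue $<1$. On it $Q\geq0$, hence $Q=0$. Its elements therefore lie in $Z$ and in the eigenspace of $1$. Being smooth, they are all multiples of $f$, which is a contradiction.
\end{proof}

Fix $\delta,\epsilon,\eta$ so that both lemmas hold. By \eqref{eq:count}, $g$ realizes $C$ at index $k$.

\subsection{Geometric bounds}\label{sec:geometry}
The part of $\Sigma$ between heights $0$ and $\pm RL$ over a cell has area $\asymp1$, and each cap has area $\lesssim1$. Hence $\Vol_g(\Sigma)\asymp|I|+j\asymp k+\gamma$.

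We claim that every point is the centre of an embedded conformal disc $\{|\zeta|<c\}$ on which $g=e^\varphi|d\zeta|^2$ with $\|\varphi\|_{C^2}\lesssim1$, where $c>0$ is absolute. Let $y_0$ be the height of the point.
\begin{itemize}
\item If $|y_0|\leq3$, there are finitely many local models: the metric $q(y)(dx^2+dy^2)$, and its smoothings at cone points of heights $\pm1$ and $\pm\delta$. The cone points are uniformly separated.
\item If $3\leq|y_0|\leq(R-\frac12)L$, take the flat disc of radius $|y_0|/(4R)\leq L/4$ and rescale it by $1/|y_0|$. The conformal factor becomes $y_0^2q(y)$, and the bound follows from the formula for $q$.
\item Otherwise use $z$. Formula \eqref{eq:cap} holds for $t\geq-1$, that is, for $|z|\leq e^{2\pi}$. With $\sigma=1/L$ and $r=R+\tau(t)$,
\[
L^2q(s)=2\epsilon\,\frac{3\sigma^2+(1-2\epsilon)r^2}{(\sigma^2+r^2)^2},\qquad
\frac Ls\,p(s)=\frac1r\Bigl(1-\frac{2\epsilon r^2}{\sigma^2+r^2}\Bigr).
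\]
So $V$ is one fixed smooth positive function of $(z,\sigma)$ on the compact set $\{|z|\leq e^{2\pi}\}\times[0,1]$.
\end{itemize}
This proves the claim. It bounds $\kappa_g=-\frac12e^{-\varphi}\Delta\varphi$, and so bounds the conjugate radius from below. Geodesics have bounded Euclidean curvature in these discs, so there are no very short geodesic loops. Hence $\inj(g)\gtrsim1$, and theorem \ref{thm:main} is proved. \qed

\section{Proof of theorem \ref{thm:graphs}}
The zero set of a nonconstant eigenfunction on a surface is locally modelled on $\{\im z^m=0\}$, and the eigenfunction changes sign across each arc \cite{Cheng}. With Courant's theorem, this gives necessity.

Conversely, let $C$ be a dividing graph with $\nu\leq k+1$ regions. We repeat section \ref{sec:main}, now allowing all constants to depend on $(M,C)$. The set $C$ consists of finitely many crossings (points with $m\geq2$), arcs between crossings, and circles without crossings. Each arc and each circle will be one cell.

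For a circle take $(\RR/\ZZ)\times\RR$, and for an arc take the strip $[0,1]\times\RR$. In both cases the upper half corresponds to the positive side. At a crossing, each of the $2m$ sectors lies between two ends of arcs. Glue the two corresponding vertical half-sides, preserving $y$: the upper ones for a positive sector and the lower ones for a negative sector. The crossing becomes a cone point \eqref{eq:cone} with $y_0=0$.

A neighbourhood of $\{y=0\}$ is now homeomorphic to a regular neighbourhood of $C$. The set $\{y\neq0\}$ consists of flat half-cylinders, one for each end of each region. For each region, join its half-cylinders by any tree of bands, and add handles, crosscaps and a pole as in section \ref{sec:surface}. This gives $\Sigma_0$ with $(\Sigma_0,\{y=0\})$ homeomorphic to $(M,C)$.

Define $\Sigma$, $f$ and $g$ as before. Apply lemma \ref{lem:smooth} at the crossings as well, in discs of the same flat radius. The zero set of $f$ is still $\{y=0\}$. On it we now have $\partial_yf=\omega$, where $\omega=1+O(\eta)$ is positive and equals $1$ outside these discs. Accordingly, replace $dx$ by $\omega\,dx$ in \eqref{eq:green} and \eqref{eq:flux}.

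The proof of lemma \ref{lem:lower} is unchanged, since all the $\beta_l$ sit on one arc or circle of the zero set, at places where $\omega=1$. The proof of lemma \ref{lem:upper} needs two adjustments.

First, we replace the use of lemma \ref{lem:plan}. Inequality \eqref{eq:edge} holds for any two cells of $\Sigma_0$ joined by a band or a common half-side, and these pairs form a connected graph. So $\sum u_i^2\lesssim\cD+(\sum u_i)^2$, with both sums over the cells of $\Sigma_0$. Adding the conditions \eqref{eq:flux} over the positive chambers of $\Sigma_0$ gives
\[
\Bigl(\sum u_i\Bigr)^2=\Bigl(\int_{\Sigma_0\cap\{y=0\}}(1-\omega)u\,dx\Bigr)^2\leq O(\eta^2)\Bigl(\cD+\sum u_i^2\Bigr).
\]
For small $\eta$ we recover $\sum u_i^2\lesssim\cD$, and with it \eqref{eq:core}.

Second, smoothing at a crossing changes the area form by $O(\eta)\rho^{-2+2/m}dx\,dy$. This density is in $L^r$ for some $r>1$, and $H^1(P)$ embeds in every $L^{r'}$ with $r'<\infty$. So its contribution is again $O(\eta)\cD$.

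Thus \eqref{eq:count} holds, which proves the theorem. \qed

\appendix
\section{Appendix -- proof of lemma \ref{lem:smooth}}\label{app}
Let $r=|z|$, and let $\Delta$ be the Euclidean Laplacian in $z$, so that $-\Delta f=V_0f$. By \eqref{eq:cone},
\[
r\,\partial_rf=hf,\qquad h=m\,(y-y_0)\,\frac{\phi'(y)}{\phi(y)} .
\]
The function $h$ is smooth on the disc. Its value at the centre is $0$ if $y_0\neq0$, and $m$ if $y_0=0$. Differentiating $f_\eta=e^{-\eta\xi}f$ gives $-\Delta f_\eta=V_\eta f_\eta$ with
\[
V_\eta=V_0+\eta\Bigl(\Delta\xi+2h\,\frac{\xi'(r)}r\Bigr)-\eta^2\xi'(r)^2 .
\]
This function is smooth, and $V_\eta-V_0$ has the stated size and support. The coefficient of $\eta$ equals $4+4h(0)\geq4$ at the centre. So for small $\eta$ we have $V_\eta\geq\eta$ on a fixed neighbourhood of $0$. On the rest of the support of $\xi$, $V_0$ has a positive lower bound, so $V_\eta>0$ there too.

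A slit ending at the cone point is both vertical and radial. Hence $y$ and $\xi$ have zero normal derivative along it, and so does $f_\eta$. \qed

\end{document}
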